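\documentclass[graybox]{svmult}
\usepackage{mathptmx,amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ZB}{Z_{\rm B}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title*{Local Horizons, Free Fall, and the Ricci Term in Thermal Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstract{Kothawala related displacements of a local Rindler horizon to the Einstein tensor, up to an unexplained factor $-1/3$. I trace this factor to the use of a coordinate plane, and derive the law for every surface of constant lapse between the observer and the horizon. At the observer it is the first law with unit coefficient, exact in any spacetime. At the horizon it involves the Einstein tensor alone.
\newline\indent
I then settle, for non-relativistic matter, his conjecture of a universal entropy proportional to $\Delta=\bm R(\bm u,\bm u)(\hbar c/kT)^2$. It fails for some containers. It holds for $N$ interacting particles confined by the tidal field or a harmonic suspension, and the entropy is $N\Delta/24$. This follows from a two-sided estimate of the partition function which is valid at \emph{every} temperature, for bosons, fermions and Coulomb matter, and whose total error vanishes in the thermodynamic limit.}

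\section{Gravity, thermodynamics, and two questions}

Curvature enters thermodynamics in two ways. It deforms the horizon to which an accelerated observer assigns an entropy, and it deforms the thermal state of matter that falls freely. Kothawala \cite{K16} examined both in Fermi coordinates, and left a question open on each side.

\begin{description}
\item[$\bm\star$] Why does the \textbf{first law} of a local \textbf{acceleration horizon} come out with a factor $-1/3$?

I show that the factor comes from the coordinates. Let the observer have velocity $\bm u$, acceleration $a\bm n$ and Unruh temperature $T_U$. The surface on which the lapse of the observer's frame equals $\ell$ obeys
\[
8\pi T_U\frac{\delta S}{\delta V}=\ell\left[\bm G(\bm n,\bm n)+\tfrac12R_\parallel\right]+\tfrac23(1-\ell)\left[\bm G(\bm u,\bm u)+\bm G(\bm n,\bm n)\right]+O(1/a),
\]
where $R_\parallel$ is the transverse curvature. There is no remainder at $\ell=1$.

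\item[$\bm\star$] Does the \textbf{partition function} of \textbf{freely falling} quantum matter contain a universal term in $\Delta=\bm R(\bm u,\bm u)(\hbar c/kT)^2$?

The evidence in \cite{K16} consisted of two non-interacting examples at high temperature. I treat interacting matter at any temperature. In an isotropic, confining tidal field the answer is
\[
\ln Z=\ln\ZB-\frac{PV}{kT}\,\frac{\Delta}{24}+O(N\Delta^2),
\]
where $\ZB$ is the flat spacetime quantum ensemble weighted by the classical Boltzmann factor of the field. Most of the article is devoted to proving this and its anisotropic form.
\end{description}

The signature is $(-,+,+,+)$. Greek indices run over $1,2,3$, and a repeated index $A$ is summed over $1,2$. Entropy is measured in units of $k$, and Sect.~\ref{sec:hor} uses Planck units.

\section{Accelerated frames and the Einstein tensor}\label{sec:hor}

Jacobson derived the field equations from a Clausius relation \cite{J95}. Padmanabhan read them as a first law for virtual displacements of a horizon \cite{P02}. That reading has been extended to general static horizons and to null displacements \cite{KP09}, and then to any given null surface, with extra terms in the energy when the surface is not stationary \cite{CPP15}. Related laws hold on timelike screens \cite{screens}.

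The problem of \cite{K16} is different in that only one worldline is given, and the surface must be built from it. The answer found there was
\begin{equation}\label{eq:old}
8\pi T_U\frac{\delta S}{\delta V}=\tfrac13R_{3A3A}=-\tfrac13\left[G^0{}_0+\tfrac12R_\parallel\right],\qquad R_\parallel=2R_{1212},
\end{equation}
for the coordinate plane $x^3=-1/a$, with time dependence neglected. Below, the metric and the worldline are smooth and otherwise arbitrary, with $a>0$.

\subsection{Locating the horizon}

Let $\bm e_\mu(\tau)$ be a Fermi--Walker frame with $\bm e_3(0)=\bm n$. The event with Fermi coordinates $(\tau,x)$ is $\exp(x^\mu\bm e_\mu(\tau))$. Write $z=x^3$ and $\cE_{\mu\nu}=R_{0\mu0\nu}$, with all curvature components evaluated at the observer at $\tau=0$. The slice $\tau=0$ does not depend on $a$, and its metric is
\begin{equation}\label{eq:h}
h_{\mu\nu}=\delta_{\mu\nu}-\tfrac13R_{\mu\rho\nu\lambda}x^\rho x^\lambda+O(x^3).
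\end{equation}
The lapse $\alpha$ is the component of $\partial_\tau$ along the future unit normal to this slice. Let $\mathcal S_\ell$ be the surface $\alpha=\ell$ in the slice, for $0\le\ell\le1$. The observer sits on $\mathcal S_1$. The \emph{local horizon} is $\mathcal S_0$, where the observer's time stops advancing. For a static observer near a bifurcate Killing horizon, $\alpha$ is the redshift factor and $\mathcal S_0$ is the bifurcation surface.

Since $az\simeq-1$ at the horizon, $\alpha$ is needed to all orders in $az$ (compare \cite{Fermi}). The vector $\partial_\tau$ is the value at $s=1$ of the Jacobi field along $s\mapsto\exp(sx^\mu\bm e_\mu)$ with
\[
J(0)=\bm u,\qquad J'(0)=x^\mu\nabla_{\bm u}\bm e_\mu=az\,\bm u .
\]
By linearity, $\alpha=\alpha_0+az\,\alpha_1$ exactly. Here $\alpha_0$ and $\alpha_1$ come from the initial data $(\bm u,0)$ and $(0,\bm u)$, so they are smooth and independent of $a$.

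In a parallel frame, each of these two fields has spatial components $O(x^2)$ and satisfies $(J^0)''=\cE_{\mu\nu}x^\mu x^\nu J^0+O(x^3)$. The unit normal also has spatial components $O(x^2)$, so the normal component of $J$ is $J^0+O(x^4)$. Integrating twice,
\begin{equation}\label{eq:lapse}
\alpha_0=1+\tfrac12\cE_{\mu\nu}x^\mu x^\nu+O(x^3),\qquad
\alpha_1=1+\tfrac16\cE_{\mu\nu}x^\mu x^\nu+O(x^3).
\end{equation}
Put $F=\alpha/a$ and let $a$ be large. For $|x|\le2/a$ we have $\partial_\mu F=\delta^3_\mu+O(a^{-2})$ and $\partial_\mu\partial_\nu F=O(a^{-1})$. Hence $\mathcal S_\ell$ is smooth there, and it meets the $z$ axis once, at $z=(\ell-1)/a+O(a^{-3})$.

\subsection{Virtual displacements}

Displace an infinitesimal patch of $\mathcal S_\ell$ at this point along its normal, towards larger $\alpha$. If it sweeps out a volume $\delta V$, its area changes by $\delta\mathcal A=\mathcal K\,\delta V$, where $\mathcal K$ is the mean curvature. This is the tangential trace of the covariant Hessian of $F$, divided by $|\nabla F|$. Therefore
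\begin{equation}\label{eq:K}
\mathcal K=\tfrac12\partial_3h_{AA}-\partial_Ah_{3A}+\partial_A\partial_AF+O(a^{-2}).
\end{equation}
On the axis, (\ref{eq:h}) and (\ref{eq:lapse}) give the three terms, up to $O(a^{-2})$, as
\begin{equation}\label{eq:three}
-\frac z3R_{3A3A},\qquad-\frac z3R_{3A3A},\qquad\left(\frac1a+\frac z3\right)R_{0A0A}.
\end{equation}
Substituting the value of $z$,
\[
a\mathcal K=\ell R_{0A0A}+\tfrac23(1-\ell)(R_{3A3A}+R_{0A0A})+O(1/a).
\]
For $\ell=1$ the point is $x=0$, where $\partial h=0$, $\partial_\mu F=\delta_\mu^3$ and $\partial_\mu\partial_\nu F=\cE_{\mu\nu}/a$. So in that case $a\mathcal K=R_{0A0A}$ exactly, for any $a>0$.

It remains to set $T_U=a/2\pi$ and $\delta S=\delta\mathcal A/4$, and to use the algebraic identities
\[
\bm G(\bm u,\bm u)=R_{3A3A}+\tfrac12R_\parallel,\qquad
\bm G(\bm n,\bm n)=R_{0A0A}-\tfrac12R_\parallel .
\]

\subsection{Result and discussion}

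\begin{svgraybox}
\textbf{Theorem 1.} Fix an event in any spacetime, and the vectors $\bm u,\bm n$. As $a\to\infty$, uniformly for $0\le\ell\le1$,
\begin{multline}\label{eq:law}
8\pi T_U\frac{\delta S}{\delta V}=\ell\left[\bm G(\bm n,\bm n)+\tfrac12R_\parallel\right]\\
+\tfrac23(1-\ell)\left[\bm G(\bm u,\bm u)+\bm G(\bm n,\bm n)\right]+O(1/a).
\end{multline}
At $\ell=1$ the remainder is zero for every $a>0$.
\end{svgraybox}

(i) \emph{The factor $-1/3$.} Equation (\ref{eq:old}) is the first term of (\ref{eq:three}) alone, at $z=-1/a$. The second term is present because $\partial_3$ is not normal to the coordinate plane. The third is present because tides bend the horizon away from that plane. In de Sitter space $R_{0A0A}=-R_{3A3A}$, and the three terms cancel at the horizon. They must, since the horizon is a great sphere of the slice.

(ii) \emph{The first law.} Keep the energy $\delta E_g=R_\parallel\delta V/16\pi$ of \cite{K16}, and let $P=\bm T(\bm n,\bm n)$. With $\bm G=8\pi\bm T$, the case $\ell=1$ reads
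\[
T_U\,\delta S=\delta E_g+P\,\delta V .
\]
Conversely, this law for all observers gives $(\bm G-8\pi\bm T)(\bm n,\bm n)=0$ for all spacelike $\bm n$, and so the full field equations. The identity behind this case is the relativistic form of Bruns's formula in geodesy \cite{HM}, and it is close to the screen laws of \cite{screens}. The part I have not found elsewhere is the continuation to $\ell<1$.

(iii) \emph{The horizon.} At $\ell=0$ the Weyl tensor and $\delta E_g$ both drop out. With $\rho=\bm T(\bm u,\bm u)$, the leading order is
\[
T_U\,\delta S=\tfrac23(\rho+P)\,\delta V .
\]
More generally, the first law holds to leading order on $\mathcal S_\ell$, $0<\ell<1$, at the Tolman temperature $T_U/\ell$ if and only if $\rho+P=0$. This condition is automatic on a static Killing horizon \cite{MMV}, which is why the second bracket of (\ref{eq:law}) is not seen there.

\section{Thermal matter in free fall}\label{sec:fall}

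As in \cite{K16,K13}, I use the non-relativistic Hamiltonian in the Fermi frame of a geodesic, with time-independent curvature. The particles may now interact, and may have any masses, spins and statistics:
\begin{gather*}
H=H_0+W,\qquad H_0=K+U(\bm x_1,\dots,\bm x_N),\qquad K=\sum_i\frac{\bm p_i^2}{2m_i},\\
W=\sum_\mu W_\mu,\qquad W_\mu=\tfrac12\omega_\mu^2\sum_im_i(x_i^\mu)^2,\qquad\omega_\mu^2=c^2\cE_\mu+\omega_0^2 .
\end{gather*}
The $\cE_\mu$ are the eigenvalues of $\cE_{\mu\nu}$. If they are positive, the tide confines the system and $\omega_0$ can be zero. Otherwise a harmonic suspension $\omega_0$ is chosen to make every $\omega_\mu^2$ positive. With $\beta=1/kT$, put
\[
\theta_\mu=\beta\hbar\omega_\mu,\qquad\varepsilon=\max_\mu\theta_\mu^2,\qquad\Delta_0=3(\beta\hbar\omega_0)^2,
\]
so that $\sum_\mu\theta_\mu^2=\Delta+\Delta_0$.

A universal term has meaning only once the system-dependent part is specified. I compare
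\begin{equation}\label{eq:Z}
Z(\omega)=\Tr e^{-\beta H}\qquad\text{with}\qquad\ZB(\omega)=\Tr\left(e^{-\beta W/2}e^{-\beta H_0}e^{-\beta W/2}\right).
\end{equation}
Thus $\ZB$ is the integral of the exact flat spacetime weight $\langle x|e^{-\beta H_0}|x\rangle$ against the classical factor $e^{-\beta W(x)}$. For an ideal Boltzmann gas it equals the classical partition function, so it cannot hide a quantum term common to all systems.

Several comparisons of this kind are known. The Golden--Thompson inequality gives $Z\le\ZB$ \cite{GT}. The Wigner--Kirkwood series \cite{WK} and the Takahashi--Imada formula \cite{TI} both contain a coefficient $1/24$, as expansions in $\hbar$ or $\beta$. Rigorous Trotter estimates treat a fixed operator and many time steps \cite{IT}. Closer to the present setting, there is recent work on classical particles in a falling box \cite{MK}, on curvature terms in the equilibrium stress tensor \cite{BP}, and on derivative expansions for conformal matter in a trap \cite{Lee}. I know of no earlier two-sided bound that determines $\ln(Z/\ZB)$ for interacting matter at fixed temperature and density.

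\subparagraph{Hypotheses} For a real diagonal matrix $\sigma$, define the unitary strain
\[
(\cD_\sigma\psi)(\bm x_1,\dots,\bm x_N)=e^{N\operatorname{tr}\sigma/2}\,\psi(e^\sigma\bm x_1,\dots,e^\sigma\bm x_N),
\]
and write $A^\sigma=\cD_\sigma A\cD_\sigma^{-1}$. Operator inequalities are meant as quadratic forms. I assume the following.

\begin{description}
\item[(H1)] $|U|\le\eta K+C_U/\eta$ for $0<\eta\le1$. The constant $C_U$ may depend on $N$.
\item[(H2)] The expectations of $H_0^\sigma$ are $C^2$ in $\sigma$. For a suitable zero of energy there is $M\ge2$ such that
\[
\pm\,\partial_s^jH_0^{s\sigma}\big|_{s=0}\le(M\|\sigma\|)^jH_0,\qquad j=1,2 .
\]
\end{description}
The second hypothesis says that stress and stiffness are bounded by energy, and it implies $H_0\ge0$. Appendix~\ref{app:matter} verifies both hypotheses, with $M$ independent of $N$, for short-range superstable forces and for electrons and nuclei with Coulomb forces.

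The potential $W$ obeys the bounds of (H2) with $M=2$, and strains compose additively. So for every state $\psi$ of finite energy, the function $f(s)=\langle\psi,H^{s\sigma}\psi\rangle$ satisfies, for all real $s,s'$,
\begin{equation}\label{eq:f}
|f''(s)|\le b^2f(s)\le b^2e^{b|s-s'|}f(s')\qquad\text{whenever }b\ge M\|\sigma\| .
\end{equation}
I measure the size of the system by $\cN=\max\{1,\beta\langle H\rangle_{\beta/2}\}$, where the average is taken at temperature $2T$. Since the mean energy increases with temperature,
\begin{equation}\label{eq:conv}
\Tr e^{-(1-q)\beta H}\le e^{q\cN}Z,\qquad0\le q\le\tfrac12 .
\end{equation}

\subsection{Passing to comoving coordinates}

Assume $\theta_\mu<\pi$. For $0\le t\le\beta$, put $\tau=\hbar(\beta/2-t)$ and
\[
\sigma_\mu(t)=\ln\cos\omega_\mu\tau,\qquad X(t)=\sum_\mu\frac{\tan\omega_\mu\tau}{\hbar\omega_\mu}\,W_\mu .
\]
The strain $\sigma(t)$ is that of a cloud of test particles released from rest at $\tau=0$. Let $L_\mu=\sum_i(x_i^\mu\,\partial/\partial x_i^\mu+\frac12)$, so that $\cD_\sigma=\exp\sum_\mu\sigma_\mu L_\mu$. The function $X$ commutes with $U$, and differentiation gives
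\begin{align*}
e^{X}H_0e^{-X}&=H_0+\sum_\mu\left[\hbar\omega_\mu\tan(\omega_\mu\tau)L_\mu-\tan^2(\omega_\mu\tau)W_\mu\right],\\
\partial_tX&=-\sum_\mu\sec^2(\omega_\mu\tau)W_\mu,\qquad\partial_t\sigma_\mu=\hbar\omega_\mu\tan\omega_\mu\tau .
\end{align*}
Since $\sec^2-\tan^2=1$, these combine into
\begin{equation}\label{eq:lens}
\cD_{\sigma}e^{X}\,(\partial_t+H_0)\,e^{-X}\cD_\sigma^{-1}=\partial_t+H^{\sigma(t)} .
\end{equation}
This is a variant of Niederer's transformation \cite{Nied}. It uses the equivalence principle: one strain serves for all particles because $W$ is proportional to their masses.

Let $\cU(t,t')$ be the propagator of $\partial_t\phi=-H^{\sigma(t)}\phi$, constructed in Appendix~\ref{app:trace}. For $t\le\beta/2$ we have $X\ge0$. Hence $\psi=e^{-X}\cD_\sigma^{-1}\phi$ is continuous in $L^2$ and square integrable in time in $H^1$. By (\ref{eq:lens}) it solves $\partial_t\psi=-H_0\psi$ weakly, so by uniqueness $\psi(t)=e^{-tH_0}\psi(0)$.

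Both $X$ and $\sigma$ vanish at $t=\beta/2$. At $t=0$ we have $X=\beta\widetilde W/2$, where $\widetilde W$ has the frequencies $\tilde\omega_\mu$ defined by
\begin{equation}\label{eq:tilde}
(\beta\hbar\tilde\omega_\mu)^2=2\theta_\mu\tan(\theta_\mu/2).
\end{equation}
Therefore
\[
\cU(\beta/2,0)=e^{-\beta H_0/2}e^{-\beta\widetilde W/2}\cD_{\sigma(0)}^{-1}.
\]
Because $\sigma(\beta-t)=\sigma(t)$, the product $\langle\phi_1(\beta-t),\phi_2(t)\rangle$ of two solutions is constant. This gives $\cU(\beta,\beta/2)=\cU(\beta/2,0)^*$, and so
\begin{equation}\label{eq:exact}
\ZB(\tilde\omega)=\Tr\cU(\beta,0).
\end{equation}
The weighted flat spacetime ensemble is thus exactly the curved spacetime ensemble, subjected to a small strain that varies in imaginary time.

\subsection{Removing the strain}

Appendix~\ref{app:trace} proves the following bound for a time-dependent generator $h(t)$, which need not be self-adjoint. If $\kappa>0$, and at each $t$ there is a strain $\sigma'$ with $\operatorname{Re}h(t)\ge\kappa H^{\sigma'}$, then its propagator obeys
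\begin{equation}\label{eq:trace}
|\Tr\cU_h(\beta,0)|\le\Tr e^{-\kappa\beta H}.
\end{equation}
With $\kappa=1$, (\ref{eq:exact}) gives $\ZB(\tilde\omega)\le Z(\omega)$ at once.

The opposite bound is harder. For fermions there is no positive path measure to which Jensen's inequality could be applied. Instead I apply (\ref{eq:trace}) to a complex family and use analyticity. Suppose that
\[
\delta:=M^2\varepsilon^2\cN\le1 .
\]
Then $\varepsilon\le1/2$, and $\|\sigma(t)\|\le-\ln\cos(\sqrt\varepsilon/2)\le\varepsilon/7$. Set
\[
b=\frac{M\varepsilon}7\le\frac17,\qquad r=\frac1{2b\sqrt\cN}=\frac7{2\sqrt\delta}\ge\frac72,
\]
and note that $br\le1/2$. For complex $|\zeta|<r$, define
\[
h_\zeta(t)=H+\zeta\left(H^{\sigma(t)}-H\right),\qquad\Theta(\zeta)=\frac{\Tr\cU_{h_\zeta}(\beta,0)}{Z(\omega)} .
\]
Then $\Theta(0)=1$ and $\Theta(1)=\ZB(\tilde\omega)/Z(\omega)$.

Let $\xi=\operatorname{Re}\zeta$, and take $f$ as in (\ref{eq:f}) with $\sigma=\sigma(t)$. The remainder formula for linear interpolation gives
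\[
\operatorname{Re}\langle\psi,h_\zeta\psi\rangle=f(0)+\xi[f(1)-f(0)]=f(\xi)-\tfrac12\xi(\xi-1)f''(s),
\]
for some $s$ in the convex hull of $0,1,\xi$. By (\ref{eq:f}), the last term is at most
\[
\tfrac12r(r+1)\,b^2e^{b(r+1)}f(\xi)\le2b^2r^2f(\xi)
\]
in modulus. For $\xi=-1$ it is at most $b^2e^{2b}f(-1)\le2b^2f(-1)$. Thus
\begin{equation}\label{eq:re}
\operatorname{Re}h_\zeta(t)\ge(1-2b^2r^2)H^{\xi\sigma(t)},\qquad h_{-1}(t)\ge(1-2b^2)H^{-\sigma(t)} .
\end{equation}
The term linear in the strain has been absorbed into a unitary transformation, which does not change the spectrum. Equations (\ref{eq:trace}) and (\ref{eq:conv}) now give
\[
|\Theta(\zeta)|\le e^{1/2},\qquad|\Theta(-1)|\le e^{1/(2r^2)}\le1+r^{-2}.
\]

The function $\Theta$ is holomorphic on the disc (Appendix~\ref{app:trace}). By Cauchy's estimate, its $j$th Taylor coefficient is at most $e^{1/2}r^{-j}$ in modulus. Summing the even terms,
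\[
|\Theta(1)+\Theta(-1)-2|\le\frac{2e^{1/2}}{r^2-1}\le\frac4{r^2}.
\]
It follows that $\Theta(1)\ge1-5r^{-2}\ge1-\delta/2\ge e^{-\delta}$.

\subsection{Result and discussion}

We have proved the following.

\begin{svgraybox}
\textbf{Theorem 2.} Assume (H1) and (H2), and define $\tilde\omega$ by (\ref{eq:tilde}). At any temperature and for any statistics,
\begin{equation}\label{eq:main}
0\le\ln Z(\omega)-\ln\ZB(\tilde\omega)\le M^2\varepsilon^2\cN,
\end{equation}
provided the right-hand side is at most $1$. The first inequality holds whenever all $\theta_\mu<\pi$.
\end{svgraybox}

So, beyond its Boltzmann factor, the field acts through a shift $\omega\to\tilde\omega$ that is the same for every substance. The order of the error cannot be improved. For an ideal Boltzmann gas, $M=2$ and $\cN\simeq6N$, while the difference in (\ref{eq:main}) is
\[
\frac N2\sum_\mu\ln\frac{2\theta_\mu\tan(\theta_\mu/2)}{4\sinh^2(\theta_\mu/2)}=\frac N{360}\sum_\mu\theta_\mu^4+O(N\varepsilon^3).
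\]

\subparagraph{The Ricci term at any temperature} Choose $\omega'$ whose shifted value is $\omega$. Then $\ln(\omega_\mu/\omega'_\mu)=\theta_\mu^2/24+O(\theta_\mu^4)$. From now on, let $\cN$ denote its maximum over frequencies between $\omega'$ and $\omega$.

The volume integral of the pressure along the axis $\mu$ is $\Pi_\mu=-\langle\partial H_0^\sigma/\partial\sigma_\mu\rangle_{\sigma=0}$. A unitary transformation cannot lower the energy of a Gibbs state, so $\langle H^\sigma\rangle$ is stationary at $\sigma=0$. This is the virial theorem:
\[
\beta\Pi_\mu=2\beta\langle W_\mu\rangle=-\frac{\partial\ln Z}{\partial\ln\omega_\mu}.
\]
In particular $\Pi_\mu\ge0$ and $\sum_\mu\beta\Pi_\mu\le2\cN$. Now apply Theorem~2 at $\omega'$, and the mean value theorem to $\ln Z(\omega)-\ln Z(\omega')$ in the variables $\ln\omega_\mu$. With $PV=\frac13\sum_\mu\Pi_\mu$, the outcome is as follows.

\begin{svgraybox}
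\textbf{Corollary 1.} If $M^2\varepsilon^2\cN\le1$, then
\begin{equation}\label{eq:ricci}
\ln\frac{Z(\omega)}{\ZB(\omega)}=-\frac{\beta PV}{24}(\Delta+\Delta_0)-\frac\beta{24}\sum_\mu\theta_\mu^2(\Pi_\mu-PV)+O(M^2\varepsilon^2\cN).
\end{equation}
The implied constant is absolute. The pressures are evaluated at a single set of frequencies between $\omega'$ and $\omega$.
\end{svgraybox}

\begin{itemize}
\item[$\star$] The Ricci tensor couples to the pressure, and the trace-free tide couples to the shear stress. The latter term is identically zero for an isotropic tide.

\item[$\star$] In the thermodynamic limit, $\beta$ and $w_\mu=N^{1/3}\omega_\mu$ are held fixed. For the systems of Appendix~\ref{app:matter}, $\cN=O(N)$. The Ricci term then has the scale $N\varepsilon\sim N^{1/3}$, while the \emph{total} error is $O(N^{-1/3})$. Nothing is assumed about the density, the coupling strength or the phase.

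\item[$\star$] Suppose in addition that $N^{-1}\ln Z$ tends to a differentiable function of $w_1w_2w_3$. This is the usual shape independence of the bulk free energy (see \cite{MP} on limits in macroscopic fields), and I do not prove it here. Since $\ln Z$ is convex in the $w_\mu^2$, the gradient of $N^{-1}\ln Z$ converges too. The three $\Pi_\mu/N$ then have a common limit, and the shear term is $o(N^{1/3})$ for anisotropic tides as well.
\end{itemize}

\subparagraph{High temperature} For a fixed system and $\beta\to0$, Appendix~\ref{app:hot} shows that $\cN=O(1)$ and $\beta\Pi_\mu=N+O(\beta^{1/4})$. It also shows that (\ref{eq:ricci}) may then be differentiated twice in $\beta$. No shape assumption is needed. Let $S_{\rm B},E_{\rm B},C_{\rm B}$ be the entropy, energy and heat capacity obtained from $\ZB$ by the usual formulas.

\begin{svgraybox}
\textbf{Corollary 2.} For every system satisfying (H1) and (H2), as $T\to\infty$,
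\[
\ln\frac{\ZB}{Z},\qquad S-S_{\rm B},\qquad\tfrac12\beta(E-E_{\rm B}),\qquad-\tfrac12(C-C_{\rm B})
\]
are all equal to $N(\Delta+\Delta_0)/24+o(T^{-2})$.
\end{svgraybox}

Since $\Delta_0$ contains no curvature, the universal entropy is $N\Delta/24$. This agrees with the oscillator example of \cite{K16}. The Euler relation and the sign of the specific heat noticed there therefore survive interactions and quantum statistics.

\subsection{What walls do}

A strain moves a hard wall, so (H2) excludes boxes. Some such restriction is necessary. Take an ideal Boltzmann gas in a rectangular box centred on the geodesic and aligned with the tidal axes, with $\omega_0=0$. To first order in curvature, each axis contributes $-\frac12N\beta mc^2\cE_\mu\langle x^2\rangle$ to $\ln Z$, where the average is taken in flat spacetime.

\subparagraph{Dirichlet or Neumann walls} For a side $L$, put $q^2=\pi\beta\hbar^2/2mL^2$, so that $\beta E_n=\pi q^2n^2$. Upper signs will refer to Dirichlet walls and lower signs to Neumann walls. For $n\ge1$,
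\[
\langle x^2\rangle_n=L^2\left(\frac1{12}\mp\frac1{2\pi^2n^2}\right),
\]
and the Neumann zero mode gives $L^2/12$. Up to exponentially small terms,
\[
\sum_{n\ge1}e^{-\pi q^2n^2}=\frac{1-q}{2q},\qquad\sum_{n\ge1}\frac{e^{-\pi q^2n^2}}{n^2}=\frac{\pi^2}6-\pi q+\frac{\pi q^2}2 .
\]
The first formula is Poisson summation, and the second follows by integrating it. Dividing by the one-dimensional partition function $(1\mp q)/2q$,
\[
\frac{\langle x^2\rangle}{L^2}=\frac1{12}\mp\frac q6-\left(\frac16\mp\frac1\pi\right)q^2+O(q^3).
\]
Only the $q^2$ term gives a contribution independent of $m$ and $L$. Its entropy is
\[
\frac{6-\pi}{24}N\Delta\quad\text{(Dirichlet)},\qquad-\frac{6+\pi}{24}N\Delta\quad\text{(Neumann)}.
\]
Even the sign depends on the walls. The value $N\Delta/4$ of \cite{K16,K13} is what one gets by dropping the factor $1-q$ from the Dirichlet partition function.

\subparagraph{Mixed walls} Let each Dirichlet face be opposite a Neumann face. The eigenfunctions then have densities $[1+\cos((2n+1)\pi y/L)]/L$, where $y=x+L/2$. The cosine is odd in $x$, so $\langle x^2\rangle_n=L^2/12$ for every $n$. All levels shift equally, and the first-order change in entropy vanishes at every temperature. This is a counterexample to the conjecture as stated for arbitrary systems.

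\section{Concluding remarks}

Both questions turned on a choice of surface. The factor $-1/3$ belongs to a coordinate plane, and it disappears when the surfaces are defined by the observer's lapse. The coefficient of $\Delta$ in a box belongs to the walls. Without walls it is fixed by the equivalence principle, through (\ref{eq:lens}).

Theorem~1 concerns infinitesimal patches and the horizon of the Fermi frame, and makes no claim about global event horizons. Theorem~2 concerns the non-relativistic Hamiltonian in a static quadratic field. Whether it has a counterpart for relativistic quantum fields remains open.

\appendix
\section{A trace bound for time-dependent generators}\label{app:trace}

Let $\mathcal H$ be the Hilbert space and $\mathcal Q$ the form domain of $K+W$. Consider measurable, uniformly bounded forms $h(t)$ on $\mathcal Q$ with $\operatorname{Re}h(t)+1\ge c_1(K+W+1)$ for some $c_1>0$. All generators used above are of this kind, by (H1), $H\ge0$ and (\ref{eq:re}).

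Lions's theorem \cite{DL} states that $\phi\mapsto(\partial_t\phi+h\phi,\phi(0))$ is an isomorphism from $L^2(\mathcal Q)\cap H^1(\mathcal Q')$ onto $L^2(\mathcal Q')\times\mathcal H$. The first space embeds in the continuous $\mathcal H$-valued functions, and inner products of its elements obey the product rule. This defines the propagator $\cU_h$.

To prove (\ref{eq:trace}), I use the volume contraction argument familiar from dissipative dynamics \cite{Temam}. Let $E_1\le E_2\le\dots$ be the eigenvalues of $H$, which are also those of every $H^{\sigma'}$. Evolve $n$ orthonormal vectors, and let $g(t)$ be their Gram determinant. While $g>0$, choose an orthonormal basis $e_j$ of their span. Then, for almost every $t$,
\[
\frac{\dot g}{g}=-2\sum_{j\le n}\operatorname{Re}\langle e_j,h(t)e_j\rangle\le-2\kappa\sum_{j\le n}E_j,
\]
by the variational principle for sums of eigenvalues. If $g$ reaches zero, it stays zero.

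Taking the supremum over initial vectors, the singular values $s_j$ of $\cU_h(\beta,0)$ obey $\prod_{j\le n}s_j\le\prod_{j\le n}e^{-\kappa\beta E_j}$ for every $n$. By Weyl's majorisation lemma \cite{Simon}, such inequalities for products imply the same inequalities for sums. Hence the trace norm is at most $\Tr e^{-\kappa\beta H}$, which proves (\ref{eq:trace}).

For $h=h_\zeta$ the isomorphism is affine in $\zeta$, so its inverse and the propagator are holomorphic. Partial sums of the trace in a fixed basis are holomorphic, and are uniformly bounded by the estimate just proved. Vitali's theorem then shows that $\Theta$ is holomorphic.

\section{Validity of the hypotheses}\label{app:matter}

Take finitely many species of bosons and fermions. Let $\|\sigma\|=1$ and write $A^{(j)}=\partial_s^jA^{s\sigma}|_{s=0}$ for $j=1,2$. Always $\pm K^{(j)}\le4K$. In both cases below, the smoothness required in (H2) follows from dominated convergence. Constants do not depend on $N$.

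\subparagraph{Short-range forces} Let $U$ be a sum of $C^2$ pair potentials with
\[
|v|+|\bm x||\nabla v|+|\bm x|^2|\nabla\nabla v|\le C(1+|\bm x|)^{-p},\qquad p>3 .
\]
Assume superstability \cite{Ruelle}: $U\ge c_2\sum_Qn_Q^2-BN$ with $c_2>0$, where $n_Q$ counts the particles in the unit cube $Q$. For fixed $N$, $U$ is bounded, so (H1) holds. The decay is summable over cubes, and $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$. Hence
\[
|U^{(j)}|\le C'\sum_Qn_Q^2\le C''(U+BN).
\]
So (H2) holds after $BN$ is added to $U$.

\subparagraph{Electrons and nuclei} Let $U=\sum_{i<l}Q_iQ_l/|\bm x_i-\bm x_l|$. The hydrogen ground state inequality gives (H1). The stability of matter theorem \cite{LS} states that $K+gU\ge-B_gN$ for each $g\ge0$, with $B_g$ bounded for bounded $g$.

For a unit vector $\bm e$, let $U_{\bm e}$ be $U$ with $1/|\bm x|$ replaced by $\chi(\bm e\cdot\hat{\bm x})/|\bm x|$, where $\chi(y)=(1-y^2/2)^{-1/2}$. This is $U$ strained by $2^{-1/2}$ along $\bm e$. The same strain turns $K$ into at most $2K$, so
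\begin{equation}\label{eq:stab}
2K+gU_{\bm e}\ge-B_gN .
\end{equation}
The $j$th strain derivative of $1/|\bm x|$ is $Y_j(\hat{\bm x})/|\bm x|$, with
\[
Y_1=-\hat{\bm x}\cdot\sigma\hat{\bm x},\qquad Y_2=3(\hat{\bm x}\cdot\sigma\hat{\bm x})^2-2\hat{\bm x}\cdot\sigma^2\hat{\bm x}.
\]
These contain only spherical harmonics of degrees $0,2,4$. The Taylor coefficients of $\chi$ in $y^2$ are positive, so its even Legendre coefficients are positive. By the Funk--Hecke formula, spherical convolution with $\chi$ is therefore invertible on these harmonics, and it multiplies constants by a positive number.

Consequently there is an absolute constant $C\ge5$ such that
\[
C\pm Y_j(\hat{\bm x})=\int\chi(\bm e\cdot\hat{\bm x})\,\varrho(\bm e)\,{\rm d}^2\bm e,
\]
with $\varrho\ge0$ bounded uniformly in $\sigma$, $j$ and the sign. Averaging (\ref{eq:stab}) over $\bm e$ gives $CU\pm U^{(j)}\ge-K-B_1N$. Hence
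\[
\pm H_0^{(j)}\le5K+CU+B_1N\le C(K+U+BN)
\]
for large enough $B$. After $BN$ is added to $U$, this is (H2) with $M=C$.

\subparagraph{Extensivity} Let $\omega_\mu=N^{-1/3}w_\mu$, and take Coulomb matter to be neutral, with integer nuclear charges. In both cases $B$ can be chosen so that $H\ge(K+W)/2$. Convexity gives
\begin{equation}\label{eq:N}
\beta\langle H\rangle_{\beta/2}\le4\ln\Tr e^{-\beta H/4}-4\ln\Tr e^{-\beta H/2}.
\end{equation}
The first trace is at most that of an ideal gas at inverse temperature $\beta/8$. That in turn is at most $2^N$ times the grand partition function at fugacity $1/2$. The logarithm of the latter is bounded by the sum of the one-particle partition functions, which is $O(1/\theta_1\theta_2\theta_3)=O(N)$.

The second trace is at least $e^{-\beta E_1/2}$, and $E_1=O(N)$ by a trial state. Place one particle in each unit cell of a central cube of side $O(N^{1/3})$. For Coulomb matter, place instead one neutral atom built from spherical orbitals in each cell, so that different cells do not interact. Thus $\cN=O(N)$, locally uniformly in $w$.

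\section{High temperature estimates}\label{app:hot}

Fix the system and a unit of energy, and let $\beta\to0$. The ideal gas has partition function $c_0(\theta_1\theta_2\theta_3)^{-N}[1+O(\beta^2)]$, since exchange terms are smaller by a factor $O(\beta^3)$. By (H1) with $\eta=\beta^{1/2}$, $H$ lies between the two operators $(1\pm\eta)K+W\pm C_U/\eta$. Therefore
\[
\ln Z=\ln c_0-N\sum_\mu\ln\theta_\mu+O(\beta^{1/2}),
\]
locally uniformly in $\omega$. Equation (\ref{eq:N}) gives $\cN=O(1)$. Since $\ln Z$ is convex in $\omega_\mu^2$, difference quotients with relative step $\beta^{1/4}$ give $\beta\Pi_\mu=N+O(\beta^{1/4})$. By (\ref{eq:ricci}),
\[
\Phi(\beta):=\ln\frac Z\ZB+\frac N{24}(\Delta+\Delta_0)=O(\beta^{9/4}).
\]

Both $Z$ and $\ZB$ are Laplace transforms in $\beta$ of positive measures on $[0,\infty)$. For $\ZB$ this holds because left multiplication by $H_0$ and right multiplication by $W$ are commuting non-negative operators on the Hilbert--Schmidt class. It follows that $\beta^j|\partial_\beta^jZ(\beta)|\le C_jZ(\beta/2)$, and likewise for $\ZB$. Both functions are comparable to $\beta^{-3N}$, so $\beta^j\Phi^{(j)}=O(1)$ for every $j$.

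The Landau--Kolmogorov inequality on $[\beta,2\beta]$, interpolating between orders $0$ and $20$, now gives
\[
\beta^j\Phi^{(j)}=O\!\left(\beta^{(9/4)(1-j/20)}\right)=o(\beta^2),\qquad j=1,2 .
\]
Corollary~2 follows from $S=(1-\beta\partial_\beta)\ln Z$, $E=-\partial_\beta\ln Z$ and $C=\beta^2\partial_\beta^2\ln Z$.

\begin{thebibliography}{99.}
\bibitem{K16} D. Kothawala, Accelerated observers, thermal entropy, and spacetime curvature, arXiv:1604.03673.
\bibitem{J95} T. Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).
\bibitem{P02} T. Padmanabhan, Class. Quantum Grav. \textbf{19}, 5387 (2002).
\bibitem{KP09} D. Kothawala, T. Padmanabhan, Phys. Rev. D \textbf{79}, 104020 (2009); D. Kothawala, The thermodynamic structure of Einstein tensor, arXiv:1010.2207.
\bibitem{CPP15} S. Chakraborty, K. Parattu, T. Padmanabhan, Gravitational field equations near an arbitrary null surface expressed as a thermodynamic identity, arXiv:1505.05297.
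\bibitem{screens} Y.-X. Chen, J.-L. Li, Phys. Lett. B \textbf{700}, 380 (2011); L. Freidel, Gravitational energy, local holography and non-equilibrium thermodynamics, arXiv:1312.1538.
\bibitem{Fermi} W.-Q. Li, W.-T. Ni, J. Math. Phys. \textbf{20}, 1473 (1979); K.-P. Marzlin, Phys. Rev. D \textbf{50}, 888 (1994).
\bibitem{HM} W. A. Heiskanen, H. Moritz, \emph{Physical Geodesy} (Freeman, 1967), Chap. 2.
\bibitem{MMV} A. J. M. Medved, D. Martin, M. Visser, Class. Quantum Grav. \textbf{21}, 3111 (2004).
\bibitem{K13} D. Kothawala, Box of ideal gas in free fall, arXiv:1108.6301.
\bibitem{GT} S. Golden, Phys. Rev. \textbf{137}, B1127 (1965); C. J. Thompson, J. Math. Phys. \textbf{6}, 1812 (1965).
\bibitem{WK} E. Wigner, Phys. Rev. \textbf{40}, 749 (1932); J. G. Kirkwood, Phys. Rev. \textbf{44}, 31 (1933).
\bibitem{TI} M. Takahashi, M. Imada, J. Phys. Soc. Jpn. \textbf{53}, 3765 (1984).
\bibitem{IT} T. Ichinose, H. Tamura, Asymptotic Anal. \textbf{17}, 239 (1998).
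\bibitem{MK} A. Mondal, D. Kothawala, Microcanonical phase space and entropy in curved spacetime, arXiv:2412.10058.
\bibitem{BP} F. Becattini, F. Palli, Universal analytic dependence of the stress-energy tensor at thermodynamic equilibrium in curved space-time, arXiv:2604.13975.
\bibitem{Lee} E. Lee, Equilibrium partition function of non-relativistic CFTs in harmonic trap, arXiv:2603.09856.
\bibitem{Nied} U. Niederer, Helv. Phys. Acta \textbf{46}, 191 (1973).
\bibitem{MP} C. Marchioro, E. Presutti, Commun. Math. Phys. \textbf{29}, 265 (1973).
\bibitem{DL} R. Dautray, J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5 (Springer, 1992), Chap. XVIII.
\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd edn. (Springer, 1997), Chap. V.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd edn. (AMS, 2005), Chap. 1.
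\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. \textbf{18}, 127 (1970).
\bibitem{LS} A. Lenard, F. J. Dyson, J. Math. Phys. \textbf{9}, 698 (1968); E. H. Lieb, W. Thirring, Phys. Rev. Lett. \textbf{35}, 687 (1975); E. H. Lieb, R. Seiringer, \emph{The Stability of Matter in Quantum Mechanics} (Cambridge, 2010), Chap. 7.
\end{thebibliography}

\end{document}
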